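\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rb}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Harmonic functions sharing the same zeros on manifolds of non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a complete manifold of positive Ricci curvature with two harmonic functions that have exactly the same zeros, one of polynomial growth and the other growing exponentially. So the Liouville theorem and the Harnack inequality for quotients of harmonic functions, both true in $\Rb^n$, fail in the setting of Cheng, Li and Yau. We also determine when the gradient estimate for quotients survives under a lower curvature bound. It does in dimension two and in no higher dimension: it fails on a convex hyperboloid in $\Rb^4$.
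\end{abstract}

\section{Introduction}
\subsection{Background and statement}
Let $M^n$ be complete with $\Ric\ge0$. A positive harmonic function on a ball $B(p,R)$ satisfies
\begin{equation}\label{eq:CY}
|\nabla\log u|(p)\le C_n/R
\end{equation}
(\cite{CY,LY}). Harnack's inequality and Yau's Liouville theorem follow. The point of \eqref{eq:CY} is that nothing else about the metric enters.

Mangoubi \cite{M} found a version of \eqref{eq:CY} for functions which change sign. If $u,v$ are harmonic in a planar disk and have the same zero set $Z$, then $\nabla\log|u/v|$ is bounded in a smaller disk in terms of $Z$ alone. His first proof follows the Bochner method of \cite{LY}, and he kept it with a view to settings that lack explicit formulas. He also asked whether the result is special to dimension two.

In flat space it is not. Logunov and Malinnikova \cite{LM1,LM2} proved the Harnack inequality and the gradient estimate for $u/v$ in every $\Rb^n$. They also showed that in the plane the constants depend only on the number of nodal domains. For equations with Lipschitz coefficients, Lin and Lin \cite{LL} obtained Harnack and H\"older estimates in terms of a frequency bound. Terracini, Tortone and Vita \cite{TTV1,TTV2} improved the regularity, and Vita \cite{V} proved Schauder estimates across the whole nodal set in every dimension. The corresponding Liouville theorem says that an entire harmonic function with the same zeros as a harmonic polynomial is a multiple of it (\cite{Mur}, see also \cite{LL}).

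All these results need control of the metric which a lower curvature bound does not provide. We ask whether they hold in the generality of \eqref{eq:CY}. We allow the constants to depend on the doubling index
$$N_v(R)=\log_2\frac{\sup_{B(o,2R)}|v|}{\sup_{B(o,R)}|v|}$$
and on the topology of the zero set. Our main result shows that even the weakest of them fails.

\begin{theorem}\label{thm:main}
For every sufficiently large even $n$ there are a complete manifold $M^n$ with $\Ric>0$, a point $o\in M$ and harmonic functions $u,v$ on $M$ such that:
\begin{enumerate}
\item $u$ and $v$ have the same zero set, a connected totally geodesic hypersurface with two complementary components, and $u/v$ is smooth and positive;
\item $v$ has polynomial growth, and $N_v(R)$ has a finite limit as $R\to\infty$;
\item along a geodesic ray from $o$, both $u$ and $u/v$ are at least $e^{cs}$ at every large distance $s$, for some $c>0$.
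\end{enumerate}
\end{theorem}

Rescale $B(o,R)$ to a unit ball and let $R\to\infty$. The Ricci curvature stays positive and the doubling index of $v$ stays bounded, while $\sup(u/v)/\inf(u/v)\to\infty$. Thus there is no Harnack inequality for quotients and no modulus of continuity for $\log(u/v)$. The zero set does not even decide whether a harmonic function has polynomial growth.

The gradient estimate breaks down much earlier: in dimension three, with positive sectional curvature, and arbitrarily close to the flat metric.

\begin{theorem}\label{thm:three}
There are $\delta,L>0$ such that for all small $\eps>0$ the convex hypersurface
$$M=\Big\{x_4=\eps\sqrt{1+\delta^2x_1^2+L^2x_2^2+x_3^2}\Big\}\subset\Rb^4$$
carries harmonic functions $v,w$ with the following properties. The zero set of $v$ is $\{x_3=0\}$, and $N_v(R)$ is bounded for $R\ge1$. The quotient $w/v$ is smooth and non-constant, and
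$$|w/v|\le C(1+|x|)^\gamma\quad\text{for some }\gamma\in(0,1).$$
Consequently there is $p\in M$ such that for all large $R$ some harmonic function $u_R$ has the same zeros as $v$ in $B(p,R)$ and satisfies
$$|\nabla\log(u_R/v)|(p)\ge cR^{-\gamma}.$$
\end{theorem}

Multiplying by $\Rb^{n-3}$ gives an example with non-negative sectional curvature in every dimension $n\ge3$. On surfaces, in contrast, the estimate is an easy consequence of \cite{LM2}.

\begin{theorem}\label{thm:two}
Let $D$ be a smoothly bounded topological disk in a complete surface. Let $B(p,R)\subset D$, with Gauss curvature at least $-\kappa\le0$ on $B(p,R)$. If $u,v$ are harmonic in $D$, have the same zeros and have at most $N$ nodal domains, then
$$\big|\nabla\log|u/v|\big|(p)\le C(N)\,(R^{-1}+\sqrt\kappa).$$
\end{theorem}

So, as an estimate under a lower curvature bound, Mangoubi's theorem is indeed special to dimension two.

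\subsection{Two questions}
\noindent\textbf{Low dimensions.}
The dimension in Theorem~\ref{thm:main} is large, and the volume growth is not Euclidean. We do not know whether the Harnack inequality for quotients holds on three-manifolds with $\Ric\ge0$, or under a volume lower bound.

\medskip
\noindent\textbf{The Euclidean constant.}
In $\Rb^n$, $n\ge3$, is $|\nabla\log|u/v||$ bounded by a linear function of the doubling index? The pair $e^{\pm kx_1}\sin kx_2$ shows that nothing better is possible. This note does not settle that question. It shows that a proof cannot rest on a lower curvature bound alone.

\subsection{Idea of proof}
In Theorem~\ref{thm:main}, $M$ is a warped product $Q\times_aS^2$, and both functions are positive multiples of one spherical harmonic on the fibre. This forces their zeros to agree. The problem becomes one about positive solutions of $\Delta\beta=W\beta$ on $Q$, with $W$ comparable to $a^{-2}$.

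We make $W$ small on most of $Q$, which gives a solution of polynomial growth. Along one ray we keep a channel of bounded width and surround it by a wall where $W$ is very large. A second solution grows like $e^{\mu s}$ along the channel. At distance $s$ the wall damps it by $e^{-cs^{5/4}}$, so the two solutions hardly interact.

The use of a high-dimensional, slowly opening sphere to pay for a non-concave warping function goes back to Nabonnand and Wei \cite{W}; see also \cite{PW}. Deng and Zhao \cite{DZ} used thin horns to disprove strong unique continuation under synthetic Ricci bounds. Channels are a known obstruction to the boundary Harnack principle in rough Euclidean domains \cite{BB}.

For Theorem~\ref{thm:three} we perturb the harmonic polynomials $x_3$ and $x_1x_3$. Adding positive curvature raises both degrees. If it is added in the right place, the first degree rises faster than the second, and the quotient becomes sublinear.

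\subsection{Organization of the paper}
Sections~\ref{sec:metric} and~\ref{sec:models} contain the ingredients of Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:gap} contains the eigenvalue computation behind Theorem~\ref{thm:three}. Theorems~\ref{thm:three} and~\ref{thm:two} are proved in Sections~\ref{sec:three} and~\ref{sec:two}. Section~\ref{sec:examples} gives a Ricci-flat example.

\section{A metric of positive Ricci curvature}\label{sec:metric}
For $m\ge2$ let $P$ be $\Rb^{m+1}$ with the complete metric
$$dt^2+b(t)^2g_{S^m},\qquad b=t\rho^{-1/2},\qquad \rho=\sqrt{1+t^2}.$$

\begin{lemma}\label{lem:P}
We have $0<tb'/b\le1$, and $tb'/b\to1/2$ as $t\to\infty$. Moreover,
$$\Ric_P\ge\frac{m}{4\rho^2}\,g_P,\qquad (d\log\rho)^2\le\frac{g_P}{\rho^2},\qquad-\frac{g_P}{\rho^2}\le\Hess\log\rho\le\frac{g_P}{\rho^2}.$$
\end{lemma}
\begin{proof}
We compute
$$\frac{b'}b=\frac1t-\frac t{2\rho^2},\qquad-\frac{b''}b=\frac3{2\rho^2}-\frac{5t^2}{4\rho^4}\ge\frac1{4\rho^2}.$$
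Since $0<b'\le\rho^{-1/2}$, we also have
$$\frac{1-b'^2}{b^2}\ge\frac{\rho-1}{t^2}=\frac1{\rho+1}\ge\frac1{2\rho^2}.$$
The eigenvalues of $\Ric_P$ are $-mb''/b$ and $-b''/b+(m-1)(1-b'^2)/b^2$. Those of $\Hess\log\rho$ are $(1-t^2)/\rho^4$ and $tb'/(b\rho^2)$. Finally, $|\nabla\log\rho|=t/\rho^2$.
\end{proof}

Let $Q=P\times P$ with the product metric $g_1+g_2$. Denote the two radial coordinates by $t$ and $s$, and put $\sigma=\sqrt{1+s^2}$. Fix a smooth function $\theta:[0,\infty)\to[-4,1]$ with $\theta=-4$ on $[0,1/4]$ and $\theta=1$ on $[1/2,\infty)$. For $\eps>0$ define
$$\log a=\log\eps+X\,\theta(X/Y),\qquad X=\log\rho,\quad Y=1+\log\sigma.$$
Write $a_0=\eps\rho^{-4}$ and $a_1=\eps\rho$. Then
\begin{equation}\label{eq:a}
a_0\le a\le a_1,\qquad a=a_0\ \text{ if }\rho^4\le e\sigma,\qquad a=a_1\ \text{ if }\rho^2\ge e\sigma.
\end{equation}
Let $M=Q\times S^2$ with the complete metric $g_1+g_2+a^2g_{S^2}$. Its dimension is $2m+4$. Put
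$$W=\frac2{a^2}+\frac{\Delta_Qa}a,$$
and define $W_0,W_1$ in the same way from $a_0,a_1$. These two are functions of $t$ alone.

\begin{proposition}\label{prop:ric}
If $m$ is large enough, and $\eps$ is then small enough, we have $\Ric_M>0$ and
\begin{equation}\label{eq:W}
\frac3{2a^2}\le W\le\frac5{2a^2},\qquad\frac3{2a_i^2}\le W_i\le\frac5{2a_i^2}\quad(i=0,1).
\end{equation}
\end{proposition}
\begin{proof}
The function $X\theta(X/Y)$ is homogeneous of degree one, and it is linear off the sector $1/4\le X/Y\le1/2$. So its first and second derivatives are bounded on $\{X\ge0,\ Y\ge1\}$. Let $\chi$ be the indicator function of $\{\rho^2\le e\sigma\}$. Off this set $a$ does not depend on $s$. By Lemma~\ref{lem:P} and the identity $\Hess a/a=\Hess\log a+(d\log a)^2$,
\begin{equation}\label{eq:hess}
\pm\frac{\Hess a}a,\ \ (d\log a)^2\ \le\ C_0\Big(\frac{g_1}{\rho^2}+\chi\frac{g_2}{\sigma^2}\Big),
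\end{equation}
where $C_0$ depends only on $\theta$.

On vectors tangent to $Q$ the Ricci tensor of $M$ is $\Ric_Q-2\Hess a/a$. It is positive as soon as $m>8C_0$, and we fix such an $m$. The mixed terms vanish.

Where $\chi=1$ we have $\rho\le2\sigma$. Taking traces in \eqref{eq:hess} therefore gives
$$\frac{|\Delta a|}a+\frac{|\nabla a|^2}{a^2}\le\frac{C_1}{\rho^2}\le\frac{C_1\eps^2}{a^2},$$
with $C_1$ independent of $\eps$. The same bound holds for $a_0$ and $a_1$. On unit vectors tangent to $S^2$ the Ricci curvature is $(1-|\nabla a|^2)/a^2-\Delta a/a$. Both claims follow when $C_1\eps^2\le1/2$.
\end{proof}

Let $\omega_3$ be a coordinate function on $S^2\subset\Rb^3$. For a function $\beta$ on $Q$,
\begin{equation}\label{eq:red}
\Delta_M\Big(\frac\beta a\,\omega_3\Big)=\frac{\omega_3}a\,(\Delta_Q\beta-W\beta).
\end{equation}
Indeed, $\Delta_M(f\omega_3)=(\Delta_Qf+2\langle\nabla\log a,\nabla f\rangle-2f/a^2)\,\omega_3$, and the first two terms equal $(\Delta_Q(af)-f\Delta_Qa)/a$.

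From now on $k=1/\eps$, and we assume also that $8m\eps\le1$.

\section{Two model solutions}\label{sec:models}
\begin{lemma}\label{lem:riccati}
Let $h>0$ and $h'\ge0$ solve $h''+p(t)h'=q(t)h$ for large $t$. Suppose that $tp\to p_\infty$ and $t^2q\to q_\infty>0$. Then $th'/h$ tends to the positive root $\alpha$ of $\alpha^2+(p_\infty-1)\alpha=q_\infty$.
\end{lemma}
\begin{proof}
The function $z=th'/h\ge0$ satisfies $tz'=t^2q-z^2-(tp-1)z$. For any $\nu>0$ and all large $t$, the right hand side is bounded below by a positive constant on $0\le z\le\alpha-\nu$. It is bounded above by a negative constant on $z\ge\alpha+\nu$. Since $\int^\infty dt/t=\infty$, we get $z\to\alpha$.
\end{proof}

\begin{lemma}\label{lem:U1}
For small $\eps$ there is a positive function $h_1(t)$ on $P$ with $\Delta h_1=W_1h_1$ and $th_1'/h_1\to\alpha$, where $k+3<\alpha<2k$.
\end{lemma}
\begin{proof}
Take the smooth radial solution with $h_1(0)=1$. It is increasing because $W_1>0$. Lemma~\ref{lem:riccati} applies with $p_\infty=m/2$ and $q_\infty=2k^2+m/2$. Hence $\alpha/k\to\sqrt2$ as $\eps\to0$.
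\end{proof}

We now fix $\eps$. All later constants may depend on it.

\begin{lemma}\label{lem:U0}
There are $\mu>0$ and positive functions $h_0(t)$, $\eta(s)$ on $P$ such that $U_0=h_0(t)\eta(s)$ solves $\Delta_QU_0=W_0U_0$, and
$$h_0\le Ce^{-\rho^5/5},\qquad\eta\le e^{\mu s},\qquad\eta'/\eta\to\mu.$$
\end{lemma}
\begin{proof}
By \eqref{eq:W}, $W_0\ge2\rho^8$. So $-\Delta+W_0$ has discrete spectrum on $P$. Let $\mu^2>0$ be its lowest eigenvalue and $h_0>0$ its ground state, which is radial.

For large $t$ we have $(b^mh_0')'>0$, so $h_0$ is eventually monotone. It is square integrable and $P$ has infinite volume, so $h_0\to0$. Since $\rho^5$ is subharmonic and $|\nabla\rho|\le1$, the function $\zeta=e^{-\rho^5/5}$ satisfies $\Delta\zeta\le\rho^8\zeta$. Outside a compact set this is at most $(W_0-\mu^2)\zeta$. The maximum principle gives $h_0\le C\zeta$.

Let $\eta$ be the smooth radial solution of $\Delta\eta=\mu^2\eta$ with $\eta(0)=1$. Then $z=\eta'/\eta$ satisfies $z(0)=0$ and $z'=\mu^2-z^2-m(b'/b)z$. Hence $0\le z\le\mu$, and $z\to\mu$ because $b'/b\to0$. Finally,
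$$\Delta_QU_0=(W_0-\mu^2)U_0+\mu^2U_0.\qedhere$$
\end{proof}

To turn the models into true solutions we use the barrier
$$\psi=(\rho^2+\sigma^2)^{k/2}.$$

\begin{lemma}\label{lem:glue}
Let $U\ge0$ be smooth on $Q$, with $|\Delta U-WU|\le AW\psi$ for a constant $A$. Then there is a solution $\beta\ge0$ of $\Delta\beta=W\beta$ on $Q$ with $|\beta-U|\le6A\psi$.
\end{lemma}
\begin{proof}
Put $r^2=\rho^2+\sigma^2$. Then $|\nabla r|\le1$, and $\Delta r^2\le4+4m$ by Lemma~\ref{lem:P}. So
$$\Delta\psi\le\frac{k^2+2mk}{r^2}\,\psi\le\frac{1+2m\eps}{\eps^2\rho^2}\,\psi\le\frac5{4a^2}\,\psi\le\frac56W\psi.$$
Exhaust $Q$ by smooth bounded domains $D_j$. Solve $\Delta\beta_j=W\beta_j$ in $D_j$, with $\beta_j=U$ on $\partial D_j$. Since $W>0$, the maximum principle gives $\beta_j\ge0$. It also gives $|\beta_j-U|\le6A\psi$, because $(\Delta-W)(6A\psi)\le-AW\psi$. By interior estimates a subsequence converges to a solution.
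\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\noindent\textbf{The solution of polynomial growth.}
Regard $h_1(t)$ as a function on $Q$. Then $\Delta h_1-Wh_1=(W_1-W)h_1$, and by \eqref{eq:a} this vanishes unless $\rho^2\le e\sigma$. On that set Lemma~\ref{lem:U1} gives
\begin{equation}\label{eq:h1}
h_1\le C\rho^{2k}\le C\sigma^k\le C\psi.
\end{equation}
Also $0<W_1\le2W$, by \eqref{eq:a} and \eqref{eq:W}. Lemma~\ref{lem:glue} provides a solution $\beta_1\ge0$ with
\begin{equation}\label{eq:b1}
|\beta_1-h_1|\le C\psi.
\end{equation}
Since $\alpha>k$, $\beta_1$ is positive at $s=0$ for large $t$. By the strong maximum principle it is positive everywhere.

\medskip
\noindent\textbf{The solution of exponential growth.}
We have $\Delta U_0-WU_0=(W_0-W)U_0$, which vanishes unless $\rho^4\ge e\sigma$. On that set $s\le\rho^4$, so Lemma~\ref{lem:U0} gives
$$U_0\le C\exp(\mu\rho^4-\rho^5/5).$$
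By \eqref{eq:a} and \eqref{eq:W}, $|W_0-W|\le C\rho^8\le C\rho^{10}W$. Hence $|\Delta U_0-WU_0|\le CW\le CW\psi$. Lemma~\ref{lem:glue} provides a solution $\beta_0\ge0$ with $|\beta_0-U_0|\le C\psi$. On $\{t=0\}$ and for large $s$,
\begin{equation}\label{eq:b0}
\beta_0\ge h_0(0)\eta(s)-C\psi\ge e^{3\mu s/4}.
\end{equation}
In particular $\beta_0>0$ everywhere.

\medskip
\noindent\textbf{Conclusion.}
Set
$$u=\frac{\beta_0}a\,\omega_3,\qquad v=\frac{\beta_1}a\,\omega_3.$$
These are harmonic by \eqref{eq:red}. Both vanish exactly on $\{\omega_3=0\}=Q\times S^1$, which is the fixed set of an isometric reflection. Their quotient is $\beta_0/\beta_1$. This proves (1).

Let $o$ be the point with $t=s=0$ and $\omega_3=1$. The distance from $o$ is at least $\sqrt{t^2+s^2}$, with equality where $\omega_3=1$. On the part of $B(o,R)$ where $\rho^2\le e\sigma$, we have $1/a\le C\rho^4\le CR^2$. There \eqref{eq:h1} and \eqref{eq:b1} give $|v|\le CR^{k+2}$. On the rest of the ball $a=\eps\rho$, so $v=h_1\omega_3/(\eps\rho)+O(R^k)$.

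Now $h_1/\rho=t^{\alpha-1+o(1)}$ is eventually increasing, and $\alpha-1>k+2$. Therefore
$$\sup_{B(o,R)}|v|=(1+o(1))\,\frac{h_1(R)}{\eps R}.$$
By Lemma~\ref{lem:U1}, $v$ has polynomial growth and $N_v(R)\to\alpha-1$. This proves (2).

Consider a ray with $t=0$ and $\omega_3=1$. On it $a=\eps$, and $\beta_1\le C\psi\le C\sigma^k$. So (3) follows from \eqref{eq:b0}.\qed

\section{A gap smaller than one}\label{sec:gap}
Let
$$\Phi(x)=\sqrt{\delta^2x_1^2+L^2x_2^2+x_3^2},$$
the support function of the ellipsoid $E\subset\Rb^3$ with semi-axes $\delta,L,1$. Put $\tau=\eps^2$. The cone $\{x_4=\eps\Phi(x)\}$ has the metric
$$g_\infty=|dx|^2+\tau\,d\Phi^2=dr^2+r^2g_\tau,\qquad r^2=|x|^2+\tau\Phi^2.$$
Here $g_\tau$ is a metric on the sphere of directions $S^2$. It depends smoothly on $\tau$ and is invariant under the coordinate reflections, and $g_0$ is round.

Consider two classes of functions on $S^2$. The first consists of those odd in $x_3$ and even in $x_1,x_2$. The second consists of those odd in $x_1,x_3$ and even in $x_2$. Let $\lambda_1(\tau),\lambda_2(\tau)$ be the lowest eigenvalues of $-\Delta_{g_\tau}$ in these classes, with eigenfunctions $Y_1,Y_2$.

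At $\tau=0$ the eigenvalues are $2$ and $6$. Each is simple in its class, with eigenfunctions $x_3$ and $x_1x_3$. So the eigenvalues and eigenfunctions depend smoothly on $\tau$, and for small $\tau$
\begin{equation}\label{eq:Y}
Y_1/x_3\ \text{ and }\ Y_2/(x_1x_3)\ \text{ lie between two positive constants.}
\end{equation}
Define $\alpha_i>0$ by $\alpha_i(\alpha_i+1)=\lambda_i$. Then $r^{\alpha_i}Y_i$ is harmonic on the cone. Put $\gamma(\tau)=\alpha_2-\alpha_1$, so that $\gamma(0)=1$.

\begin{lemma}\label{lem:var}
Let $H(x)=\frac12(1-x_1^2)-x_1^2x_3^2$, and let $\nu$ be the unit normal of $\partial E$. Then
$$\gamma'(0)=\frac1{2\pi}\int_{\partial E}H(\nu)\,dA.$$
\end{lemma}
\begin{proof}
Dots denote derivatives at $\tau=0$, and $\langle\cdot\rangle$ is the average over the round sphere. Every symmetric $2$-tensor on $S^2$ is the sum of a pure trace tensor and a Lie derivative of $g_0$. So we can write $\dot g=2\varphi g_0+\mathcal L_\xi g_0$. The Gauss curvature then varies by $\dot K=-(\Delta+2)\varphi$.

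Let $Y$ be one of the two eigenfunctions, normalized by $\langle Y^2\rangle=1$. Differentiating the Rayleigh quotient gives
$$\dot\lambda=-\langle\dot g\cdot T\rangle,\qquad T=dY\otimes dY-\tfrac12(|\nabla Y|^2-\lambda Y^2)g_0.$$
The tensor $T$ is divergence free and has trace $\lambda Y^2$. Hence $\dot\lambda=-2\lambda\langle\varphi Y^2\rangle$. We have $Y_1^2=3x_3^2$, $Y_2^2=15x_1^2x_3^2$ and $\dot\alpha=\dot\lambda/(2\alpha+1)$. It follows that
$$\dot\gamma=-2\big\langle\varphi\,(18x_1^2x_3^2-2x_3^2)\big\rangle.$$
On $S^2$ we have $\Delta x_1^2=2-6x_1^2$ and $\Delta(x_1^2x_3^2)=2x_1^2+2x_3^2-20x_1^2x_3^2$. These give
$$(\Delta+2)H=18x_1^2x_3^2-2x_3^2.$$
Integrating by parts, we obtain $\dot\gamma=2\langle\dot KH\rangle$.

It remains to find $\dot K$. The second fundamental form of the cone is $\eps\Hess\Phi/\sqrt{1+\tau|\nabla\Phi|^2}$. The sectional curvature of the plane orthogonal to a ray is $(K-1)/r^2$. By the Gauss equation,
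$$\dot K(x)=\det\big(\Hess\Phi(x)|_{x^\perp}\big).$$
This is the Jacobian of the inverse Gauss map of $\partial E$, and the formula follows.
\end{proof}

\begin{proposition}\label{prop:gap}
There are $\delta,L>0$ such that $0<\gamma(\tau)<1$ for all small $\tau>0$.
\end{proposition}
\begin{proof}
We show that the integral in Lemma~\ref{lem:var} can be negative. Parametrize $\partial E$ by
$$(\delta\cos t\cos\phi,\ L\sin\phi,\ \sin t\cos\phi),\qquad0\le t\le2\pi,\quad|\phi|<\pi/2,$$
and put $D=(\cos^2t+\delta^2\sin^2t)^{1/2}$. As $L\to\infty$,
$$\nu\to\frac{(\cos t,\,0,\,\delta\sin t)}D,\qquad\frac{dA}L\to D\cos^2\phi\,dt\,d\phi.$$
On the circle $x_2=0$ we have $H=\frac12x_3^2(x_3^2-x_1^2)$. By dominated convergence,
$$\lim_{L\to\infty}\frac1L\int_{\partial E}H(\nu)\,dA=\frac{\pi\delta^2}4\Big(\int_0^{2\pi}\frac{\delta^2\sin^4t}{D^3}\,dt-\int_0^{2\pi}\frac{\sin^2t\cos^2t}{D^3}\,dt\Big).$$
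Let $\delta\to0$. The first integral stays bounded, since the substitution $y=\cos t$ bounds it by
$$2\int_\Rb\frac{\delta^2\,dy}{(\delta^2+(1-\delta^2)y^2)^{3/2}}=\frac4{\sqrt{1-\delta^2}}.$$
The second tends to infinity by Fatou's lemma, because $\sin^2t/|\cos t|$ is not integrable. Choose $\delta$ small and then $L$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}
Fix $\delta,L,\eps$ so that Proposition~\ref{prop:gap} and \eqref{eq:Y} hold. We identify $M$ with $\Rb^3$ carrying the metric $g=|dx|^2+\tau\,dF^2$, where $F=\sqrt{1+\Phi^2}$. The coordinate reflections are isometries. The derivatives of order $j$ of $g-g_\infty$ are $O(r^{-2-j})$.

Let $(Y,\alpha,\Omega)$ be either $(Y_1,\alpha_1,\{x_3>0\})$ or $(Y_2,\alpha_2,\{x_1>0,\ x_3>0\})$. Write $D_R=\{r<R\}$.

\medskip
\noindent\textbf{Barriers.}
By \eqref{eq:Y}, a smooth function on $S^2$ with the parities of $Y$ is bounded by a constant times $|Y|$ times its $C^2$ norm. The function $(\Delta_g-\Delta_{g_\infty})(r^\beta Y)$ has these parities. So in $\Omega$,
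$$\Delta_g(r^\beta Y)=\big(\beta(\beta+1)-\alpha(\alpha+1)+O(r^{-2})\big)\,r^{\beta-2}Y.$$
We use this with $\beta=\alpha$, $\alpha-1$ and $-1/2$. For $r_0$ large, in $\Omega\cap\{r\ge r_0\}$:
\begin{itemize}
\item $\psi_-=(r^\alpha-r_0r^{\alpha-1})Y$ is subharmonic;
\item $\psi_+=(r^\alpha+r^{\alpha-1})Y$ and $r^{-1/2}Y$ are superharmonic.
\end{itemize}

\noindent\textbf{Entire harmonic functions.}
Let $U_R$ be harmonic in $D_R$ with boundary values $R^\alpha Y$. It has the parities of $Y$, so it vanishes on $\partial\Omega$ and is positive in $\Omega\cap D_R$. Let $m_R$ be the supremum of $U_R/Y$ on $\Omega\cap\partial D_{r_0}$. By the maximum principle,
\begin{equation}\label{eq:sandwich}
\psi_-\le U_R\le\psi_++m_R(r/r_0)^{-1/2}Y\qquad\text{in }\Omega\cap\{r_0\le r\le R\}.
\end{equation}
Interior estimates and parity give $m_R\le C_2\sup_{D_{2r_0}}|U_R|$, with $C_2$ independent of $R$. Fix $r_1\ge2r_0$ so large that $C_2(r_1/r_0)^{-1/2}\max|Y|\le1/2$. Apply \eqref{eq:sandwich} on $\partial D_{r_1}$ and the maximum principle in $D_{r_1}$. This gives $m_R\le C+m_R/2$ for $R>r_1$, so $m_R$ is bounded.

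A subsequence of the $U_R$ therefore converges to a harmonic function $U$ on $M$. It has the parities of $Y$, is positive in $\Omega$, and satisfies
$$U=(1+O(r^{-1}))\,r^\alpha Y\qquad(r\to\infty).$$

\noindent\textbf{The quotient.}
Let $v$ and $w$ be the functions obtained from $Y_1$ and $Y_2$. The zero set of $v$ is $\{x_3=0\}$, and $\partial_3v>0$ on it by Hopf's lemma. Since $w$ vanishes there too, $w/v$ is smooth. It is odd in $x_1$ and not zero, so it is not constant.

The asymptotics of $U$ and \eqref{eq:Y} give $|w/v|\le C(1+|x|)^\gamma$ with $\gamma=\gamma(\tau)<1$. They also give $\sup_{B(o,R)}|v|\asymp R^{\alpha_1}$ for $R\ge1$, where $o$ is the origin. So $N_v$ is bounded.

Choose $p$ with $\nabla(w/v)(p)\ne0$, and set $u_R=v+c_0R^{-\gamma}w$. If $c_0>0$ is small, then $1/2\le u_R/v\le3/2$ in $B(p,R)$ for all $R\ge1$. Thus $u_R$ has the same zeros as $v$ there, and
$$|\nabla\log(u_R/v)|(p)\ge\tfrac23c_0R^{-\gamma}|\nabla(w/v)|(p).\eqno\qed$$

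\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
We use two published results.
\begin{itemize}
\item By \cite[Theorem 1.1]{LM2}, two harmonic functions in the unit disk with the same zeros and at most $N$ nodal domains have a smooth quotient $f$, and $|\nabla\log|f||(0)\le C(N)$.
\item By \cite{CY}, a positive harmonic function $h$ on $B(p,R)$ satisfies $|\nabla\log h|(p)\le C(R^{-1}+\sqrt\kappa)$.
\end{itemize}
Let $\Psi$ be a conformal map of $D$ onto the unit disk with $\Psi(p)=0$. The second result, applied to $1+\operatorname{Re}\Psi$, shows that $|d\Psi|(p)\le C(R^{-1}+\sqrt\kappa)$. The functions $u\circ\Psi^{-1}$ and $v\circ\Psi^{-1}$ are harmonic in the disk, so the first result applies to them. The chain rule finishes the proof.\qed

\section{A Ricci-flat example}\label{sec:examples}
The gradient estimate is not restored by a two-sided Ricci bound. B\"ohm \cite{B} constructed a complete Ricci-flat metric
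$$dt^2+a(t)^2g_{S^2}+b(t)^2g_{S^2}$$
on $\Rb^3\times S^2$, with $a(0)=0<b(0)$ and $a',b'\to1/\sqrt3$.

Let $Y_j$ be a spherical harmonic of degree $j\ge1$ on the first sphere, and $\omega_3$ a coordinate on the second. Separation of variables gives harmonic functions
$$v_j=A_j(t)Y_j,\qquad w_j=B_j(t)Y_j\,\omega_3.$$
Here $A_j$ and $B_j$ are increasing, and each is $t^j$ times a positive smooth even function. Lemma~\ref{lem:riccati} applies to both, with $p_\infty=4$ and with $q_\infty=3j(j+1)$ and $3j(j+1)+6$ respectively. So $v_j$ has bounded doubling index at large scales. The quotient $w_j/v_j$ is smooth and non-constant, and its supremum on a ball of radius $R$ is $R^{\gamma_j+o(1)}$, where
$$\gamma_j=\tfrac12\Big(\sqrt{33+12j(j+1)}-\sqrt{9+12j(j+1)}\Big).$$
Already $\gamma_1=(\sqrt{57}-\sqrt{33})/2<1$. As in Section~\ref{sec:three}, this rules out a scale-invariant gradient estimate. Since $\g\!\!\gamma_j\to0$, it also rules out any H\"older exponent independent of the doubling index.

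\end{document}
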